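# Multilevel Monte Carlo for Lévy-driven SDEs: A short proof of the limit theorem for adaptive Euler schemes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dereich and Li [*Ann. Appl. Probab.* **26** (2016) 136–185] proved that the normalised difference of two consecutive jump-adapted Euler schemes converges in law, jointly with the driving Lévy process. We give a short proof under the same hypotheses. Itô's formula on a single time step identifies the Gaussian part and the marked jumps of the limit together, and a Gronwall estimate carries the convergence over to the error process. We also deduce the central limit theorems for linear and supremum-dependent functionals.

## 1. Introduction

The multilevel Monte Carlo algorithms of Heinrich [8] and Giles [7] estimate an expectation from differences of consecutive approximations. Their asymptotic variance is governed by the limit law of these differences. Ben Alaya and Kebaier [2] found this law for the Euler scheme of a diffusion, and Dereich and Li [5] found it for jump-adapted Euler schemes with Lévy noise.

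The proof in [5] is the only one known to us. It passes through two auxiliary equations with truncated jumps and invokes the stability theory of Kurtz, Jacod and Protter. It then identifies the limit by a perturbation lemma, an enlargement of filtration, conditioning on the large jumps, and separate limit theorems for time steps with and without a large jump.

This article replaces these steps by one observation. The error is driven by an integral $Z^n=\int H^n\,dY$ whose integrand starts afresh in every time step and converges in law to a random variable $H$. If $\psi$ is the characteristic exponent of $Y$, then Itô's formula on one step shows that $(Y,Z^n)$ converges to the Lévy process with exponent
$$(u,v)\mapsto \mathbb E\,\psi(u+vH).$$
This formula contains the additional Brownian motion, the marked jumps and their joint law with $Y$. It remains to compare the error with an explicit continuous function of $(Y,Z^n)$. Apart from elementary stochastic calculus, we need only the textbook facts on weak convergence listed in the Appendix.

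Several ingredients are borrowed. The reduction to an iterated integral goes back to Kurtz, Jacod and Protter (see [10]), and freezing coefficients on a partition is a device of [12]. For pure jump noise, Jacod [9] and Ben Alaya, Kebaier and Ngo [3] work with triangular arrays of independent increments. Closest in outline is the recent paper of Wang and Ye [14], which combines characteristic functions, Aldous' criterion and deterministic partitions for symmetric stable noise on a regular grid. The description of the update times in Lemma 2.3 comes from [5], as do the scaling, localisation and truncation arguments of Sections 3 and 4. No result of these papers is assumed.

Throughout, $Y=(Y_t)_{t\in[0,T]}$ is a square integrable Lévy process with $\mathbb E e^{izY_t}=e^{t\psi(z)}$, where
$$\psi(z)=ibz-\tfrac12\sigma^2z^2+\int(e^{izx}-1-izx)\,\nu(dx),\qquad\sigma>0 .$$
Thus $Y_t=bt+\sigma W_t+\int_{(0,t]\times\mathbb R}x\,d\overline\Pi$, with a Brownian motion $W$ and the compensated jump measure $\overline\Pi$. The function $a$ is continuously differentiable with $|a'|\le K$, and $X$ solves
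$$X_t=x_0+\int_0^ta(X_{s-})\,dY_s .$$
We write $\mathbb D(\mathbb R^d)$ for the càdlàg functions on $[0,T]$ with the Skorokhod topology.

### 1.1. Jump-adapted Euler scheme

Fix an integer $M\ge2$ and decreasing positive sequences $(\varepsilon_n)$ and $(h_n)$ with

- (ML1) $\varepsilon_n=M^{-n}T$;
- (ML2) $\theta_n:=\varepsilon_n\,\nu(\{|x|\ge h_n\})\to\theta\in[0,\infty)$ and $h_n/\sqrt{\varepsilon_n}\to0$.

The update times of level $n$ form the set
$$\mathbb I_n=(\varepsilon_n\mathbb Z\cap[0,T])\cup\{t:|\Delta Y_t|\ge h_n\}.$$
With $\eta_n(s)=\max(\mathbb I_n\cap[0,s))$, the scheme and its normalised error are
$$X^n_t=x_0+\int_0^ta(X^n_{\eta_n(s)})\,dY_s,\qquad U^n=\varepsilon_n^{-1/2}(X^{n+1}-X^n).$$

### 1.2. Multilevel Monte Carlo

Given $\alpha\ge\frac12$ and $\delta\in(0,1)$, put $\varepsilon_0=T$ and
$$\ell=\Big\lceil\frac{\log\delta^{-1}}{\alpha\log M}\Big\rceil,\qquad n_k=\lceil\delta^{-2}\ell\,\varepsilon_{k-1}\rceil\quad(k=1,\dots,\ell).$$
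For a functional $F$, the estimator $\widehat S_\delta(F)$ is the sum of $\ell$ independent sample means. The $k$th is taken over $n_k$ independent copies of $F(X^k)-F(X^{k-1})$, where $F(X^0):=0$.

### 1.3. Main results

#### Convergence of the error process

Let $\xi$ be standard normal, $\mathcal U$ uniform on $(0,1)$, and $\mathcal E,\mathcal E'$ standard exponential, all independent. For $\lambda,\mu\ge0$, with $1/0=\infty$, set
$$\Lambda(\lambda,\mu)=\min\Big(\mathcal U,\frac{\mathcal E}{\lambda}\Big)-\min\Big(\mathcal U-\frac{\lfloor M\mathcal U\rfloor}{M},\frac{\mathcal E}{\lambda},\frac{\mathcal E'}{\mu}\Big)\in[0,1],$$
and let $H=\sigma\xi\sqrt{\Lambda(\theta,(M-1)\theta)}$. At these parameter values, the second minimum has the law of the first divided by $M$. Hence
$$\mathbb EH=0,\qquad\mathbb EH^2=\sigma^2\Upsilon^2,\qquad\text{where }\Upsilon^2=\Big(1-\frac1M\Big)\int_0^1(1-r)e^{-\theta r}\,dr.\tag{1.1}$$
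The integral equals $(e^{-\theta}-1+\theta)/\theta^2$ for $\theta>0$, and $1/2$ for $\theta=0$.

Attach to each jump time $s$ of $Y$ an independent copy $H_s$ of $H$; this is the mark $\sigma_s\xi_s$ of [5]. With an independent Brownian motion $B$, define the square integrable Lévy martingale
$$L_t=\sigma^2\Upsilon B_t+\lim_{h\downarrow0}\sum_{s\le t:\,|\Delta Y_s|\ge h}H_s\,\Delta Y_s .$$
We use the augmented filtration generated by $W$, $B$ and the marked jumps. Let $U$ be the unique solution of the linear equation
$$U_t=\int_0^ta'(X_{s-})U_{s-}\,dY_s+\int_0^t(aa')(X_{s-})\,dL_s.\tag{1.2}$$

**Theorem 1.1** ([5], Theorem 1.5). *Under* (ML1) *and* (ML2),
$$(Y,U^n)\Rightarrow(Y,U)\qquad\text{in }\mathbb D(\mathbb R^2).$$

#### Central limit theorem

Let $F(x)=f(Ax)$, where $f:\mathbb R^d\to\mathbb R$ is Lipschitz and almost surely differentiable at $AX$. We consider two cases.

- (a) The map $A:\mathbb D(\mathbb R)\to\mathbb R^d$ is linear, measurable, Lipschitz for the supremum norm, and Skorokhod continuous at $\mathbb P_U$-almost every path. Put $\dot A=AU$.
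- (b) We have $Ax=\sup_tx_t$, and $a$ has no zero. Put $\dot A=U_S$, where $S$ is the time at which $X$ attains its supremum (see Lemma 3.1).

**Theorem 1.2** (cf. [5], Theorems 1.6 and 1.9). *In either case, suppose that $\varepsilon_n^{-\alpha}\,\mathbb E[F(X^n)-F(X)]\to\kappa\in\mathbb R$. Then, as $\delta\downarrow0$,*
$$\delta^{-1}\big(\widehat S_\delta(F)-\mathbb EF(X)\big)-\kappa\,\delta^{-1}\varepsilon_\ell^\alpha\Rightarrow\mathcal N(0,\rho^2),\qquad\rho^2=\operatorname{Var}\big(\nabla f(AX)\cdot\dot A\big).$$

**Remark 1.3.** In [5] the centring term is written as $\kappa$. Since $\ell$ is an integer, the factor $\delta^{-1}\varepsilon_\ell^\alpha$ oscillates in $(T^\alpha M^{-\alpha},T^\alpha]$, so it must be kept when $\kappa\neq0$. We do not revisit the implementable schemes or the parameter optimisation of [5].

Section 2 proves Theorem 1.1, using the standard estimates collected in the Appendix. Sections 3 and 4 serve only to deduce Theorem 1.2.

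## 2. The error process (Theorem 1.1)

We first fix notation and reduce the theorem to two propositions, which are proved in the subsections below.

For a process $V$, write $V^*_t=\sup_{s\le t}|V_s|$, $V^*=V^*_T$ and $\|V\|^2=\mathbb E\int_0^TV_s^2\,ds$. For processes, convergence in measure and uniform integrability refer to $\mathbb P\otimes ds$. Constants $C$ do not depend on $n$ or $m$.

Let $\pi_n(s)$ be the last point of $\varepsilon_n\mathbb Z$ strictly before $s$. Since $\mathbb I_n\subset\mathbb I_{n+1}$,
$$\pi_n(s)\le\eta_n(s)\le\eta_{n+1}(s)<s .$$
We abbreviate $s\mapsto V_{\eta_n(s)}$ by $V_{\eta_n}$, and set
$$H^n=\varepsilon_n^{-1/2}(Y_{\eta_{n+1}}-Y_{\eta_n}),\qquad Z^n_t=\int_0^tH^n_s\,dY_s .$$

**Proposition 2.1.** *We have $(Y,Z^n)\Rightarrow(Y,L)$ in $\mathbb D(\mathbb R^2)$.*

Next, consider the ordinary Euler scheme with step $\varepsilon_m$ for the pair $(X,U)$. Given $(y,z)\in\mathbb D(\mathbb R^2)$, start at $(x_0,\varphi_0)=(x_0,0)$ and put, for $r=\pi_m(t)$,
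$$x_t=x_r+a(x_r)(y_t-y_r),\qquad\varphi_t=\varphi_r+a'(x_r)\varphi_r(y_t-y_r)+(aa')(x_r)(z_t-z_r).$$
Define $\Phi_m(y,z)=\varphi$. For $y=Y$, we denote the path $x$ by $\overline X^m$.

**Proposition 2.2.** *The following convergences hold in probability:*

(i) $(U^n-\Phi_m(Y,Z^n))^*\to0$ *as $m,n\to\infty$ with $n\ge m$;*

(ii) $(U-\Phi_m(Y,L))^*\to0$ *as $m\to\infty$.*

**Proof of Theorem 1.1.** The map $(y,z)\mapsto(y,\Phi_m(y,z))$ is continuous on $\mathbb D(\mathbb R^2)$ at every path $w=(y,z)$ without jumps in $\varepsilon_m\mathbb Z$. To see this, let $w^k\circ\gamma_k\to w$ uniformly, with time changes $\gamma_k\to\mathrm{id}$. For each grid point $r$,
$$w^k(\gamma_k(t)\wedge r)=(w^k\circ\gamma_k)(t\wedge\gamma_k^{-1}(r))\to w(t\wedge r)\quad\text{uniformly in }t.$$
Now $\Phi_m(w)$ is a finite linear combination of the coordinates of the stopped paths $w(\cdot\wedge r)$, with coefficients that depend continuously on the values $w(r)$. So $\Phi_m(w^k)\circ\gamma_k\to\Phi_m(w)$ uniformly.

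Proposition 2.1 therefore gives $(Y,\Phi_m(Y,Z^n))\Rightarrow(Y,\Phi_m(Y,L))$ for each $m$. The Skorokhod distance is bounded by the uniform distance, so Proposition 2.2 and the approximation theorem (W2) of the Appendix complete the proof. ∎

### 2.1. Weak convergence of $(Y,Z^n)$

Call the intervals $(k\varepsilon_n,(k+1)\varepsilon_n]$ *windows*. Both levels are updated at the start of each window. On a window, $H^n$ is thus a fixed functional of the increments of $Y$ in that window. It follows that

- the increments of $(Y,Z^n)$ over the windows are independent and identically distributed;
- the law of $H^n$ under $\mathbb P\otimes ds/T$ is that of $H^n_{\varepsilon_n\mathcal U}$, with $\mathcal U$ uniform on $(0,1)$ and independent of $Y$.

**Lemma 2.3.** *We have $H^n_{\varepsilon_n\mathcal U}\Rightarrow H$, and the squares $(H^n)^2$ are uniformly integrable.*

**Proof.** Put $\widehat H^n=\sigma\varepsilon_n^{-1/2}(W_{\eta_{n+1}}-W_{\eta_n})$. Look backwards from time $\varepsilon_n\mathcal U$, in units of $\varepsilon_n$. The last points of $\varepsilon_n\mathbb Z$ and $\varepsilon_{n+1}\mathbb Z$ lie at distances $\mathcal U$ and $\mathcal U-\lfloor M\mathcal U\rfloor/M$. Jumps with modulus in $[h_n,\infty)$ and in $[h_{n+1},h_n)$ occur as independent Poisson processes with rates $\theta_n$ and $M\theta_{n+1}-\theta_n$. Since $W$ is independent of the jumps,
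$$\widehat H^n_{\varepsilon_n\mathcal U}\overset{d}{=}\sigma\xi\sqrt{\Lambda(\theta_n,M\theta_{n+1}-\theta_n)} .$$
The right-hand side converges to $H$ in $L^2$ by dominated convergence. So it suffices to show that $\|H^n-\widehat H^n\|\to0$.

Fix $h>0$. Write $Y_t$ as the sum of $\sigma W_t$, a drift $b_ht$, the martingale $J^h_t$ of compensated jumps of modulus less than $h$, and the remaining jumps. Once $h_n\le h$, none of the remaining jumps falls in $(\eta_n(s),\eta_{n+1}(s)]$. Hence, for $s\le\varepsilon_n$,
$$|H^n_s-\widehat H^n_s|\le|b_h|\sqrt{\varepsilon_n}+2\varepsilon_n^{-1/2}(J^h)^*_{\varepsilon_n}.$$
Doob's inequality gives $\limsup_n\|H^n-\widehat H^n\|^2\le16T\int_{|x|<h}x^2\,\nu(dx)$. Now let $h\downarrow0$. ∎

**Proof of Proposition 2.1.** *1st step.* Fix $u,v\in\mathbb R$. Put $g=u+vH^n$ and $\Xi=uY+vZ^n=\int g\,dY$. By Itô's formula,
$$de^{i\Xi_s}=e^{i\Xi_{s-}}\Big[\psi(g_s)\,ds+i\sigma g_s\,dW_s+\int(e^{ig_sx}-1)\,\overline\Pi(ds,dx)\Big].$$
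The last two terms are square integrable martingales, because $\|g\|<\infty$. Taking expectations at the end of the first window gives
$$\mathbb Ee^{i\Xi_{\varepsilon_n}}=1+\varepsilon_n\,\mathbb E\big[e^{i\Xi_{\varepsilon_n\mathcal U}}\,\psi(u+vH^n_{\varepsilon_n\mathcal U})\big].\tag{2.1}$$
By (A.1), $\mathbb E(\Xi^*_{\varepsilon_n})^2\le C\varepsilon_n\to0$. Moreover, $\psi$ is continuous and $|\psi(z)|\le C(1+z^2)$. So by Lemma 2.3 the expectation on the right of (2.1) converges to $\Psi(u,v):=\mathbb E\psi(u+vH)$.

Let $t$ belong to the dense set $\mathcal D=\bigcup_m\varepsilon_m\mathbb Z\cap[0,T]$. For large $n$,
$$\mathbb Ee^{i(uY_t+vZ^n_t)}=\big(1+\varepsilon_n\Psi(u,v)+o(\varepsilon_n)\big)^{t/\varepsilon_n}\to e^{t\Psi(u,v)}.$$
By (1.1),
$$\Psi(u,v)=ibu-\tfrac12\big(\sigma^2u^2+\sigma^4\Upsilon^2v^2\big)+\int\mathbb E\big[e^{i(u+vH)x}-1-i(u+vH)x\big]\,\nu(dx).$$
This is the exponent of $(Y,L)$. Indeed, $uY+vL$ has mean $ubt$, Gaussian part $u\sigma W+v\sigma^2\Upsilon B$ and jumps $(u+vH_s)\Delta Y_s$. Since the increments over windows are independent and identically distributed, the finite-dimensional distributions of $(Y,Z^n)$ along $\mathcal D$ converge to those of $(Y,L)$.

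*2nd step.* By (A.1), $\mathbb E(Y^*)^2+\mathbb E((Z^n)^*)^2\le C$. For stopping times $\tau\le\tau'\le(\tau+\delta)\wedge T$ and any $c>0$, the same inequality gives
$$\mathbb E|Y_{\tau'}-Y_\tau|^2+\mathbb E|Z^n_{\tau'}-Z^n_\tau|^2\le C(1+c^2)\delta+C\,\|H^n\mathbf 1_{\{|H^n|>c\}}\|^2 .$$
By Lemma 2.3, this is small uniformly in $n$ if we choose first $c$ large and then $\delta$ small. Aldous' criterion (W1) finishes the proof. ∎

### 2.2. Approximation by $\Phi_m$

Write $p^m=a'(\overline X^m_{\pi_m})$ and $q^m=(aa')(\overline X^m_{\pi_m})$. For $Z\in\{Z^n,L\}$, the process $V=\Phi_m(Y,Z)$ satisfies
$$dV=p^mV_{\pi_m}\,dY+q^m\,dZ.\tag{2.2}$$
By Lemma A.2, $p^m\to a'(X)$ and $q^m\to(aa')(X)$ in measure.

**Proof of Proposition 2.2.** (i) *1st step.* We have $U^n=\int G^n\,dY$ with
$$G^n=\varepsilon_n^{-1/2}\big(a(X^{n+1}_{\eta_{n+1}})-a(X^n_{\eta_n})\big).$$
Lemma A.2, (A.1) and Lemma A.1(a) give, in turn,
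$$\|G^n\|\le C,\qquad\mathbb E((U^n)^*)^2\le C,\qquad\|U^n_{\eta_{n+1}}-U^n_{\pi_m}\|^2\le C\varepsilon_m\quad(n\ge m).\tag{2.3}$$
Level $n$ is not updated in $(\eta_n(s),s)$, so $X^n_{\eta_{n+1}}-X^n_{\eta_n}=\sqrt{\varepsilon_n}\,a(X^n_{\eta_n})H^n$. This yields the exact identity
$$G^n=D^n\big(U^n_{\eta_{n+1}}+a(X^n_{\eta_n})H^n\big),\qquad D^n=\int_0^1a'\big((1-r)X^n_{\eta_n}+rX^{n+1}_{\eta_{n+1}}\big)\,dr.\tag{2.4}$$
Here $|D^n|\le K$, and $D^n\to a'(X)$ in measure by Lemma A.2.

*2nd step.* Subtracting (2.2), we see that $V=U^n-\Phi_m(Y,Z^n)$ satisfies $V=\int(p^mV_{\pi_m}+R)\,dY$, where
$$R=D^n\big(U^n_{\eta_{n+1}}-U^n_{\pi_m}\big)+(D^n-p^m)\,U^n_{\pi_m}+\big(D^na(X^n_{\eta_n})-q^m\big)H^n .$$
Let $m,n\to\infty$ with $n\ge m$. In each of the three products, the bracket tends to zero in measure and the other factor is bounded in $\|\cdot\|$. So $R\to0$ in measure. Furthermore,
$$|R|\le C\big(1+(U^n)^*+(X^n)^*+(\overline X^m)^*\big)\,(1+|H^n|).$$
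The first bracket is bounded in $L^2(\mathbb P)$, and the second has uniformly integrable squares. Lemma A.1(c) gives $V^*\to0$ in probability.

(ii) By (1.2) and (2.2), the process $V=U-\Phi_m(Y,L)$ satisfies $V=\int(p^mV_{\pi_m}+R')\,dY+\int R''\,dL$, where
$$R'=a'(X_-)U_--p^mU_{\pi_m},\qquad R''=(aa')(X_-)-q^m .$$
The process $|R'|+|R''|$ tends to zero in measure. It is bounded by the tight random variables $C(1+U^*+X^*+(\overline X^m)^*)$. Lemma A.1(c) applies again. ∎

This completes the proof of Theorem 1.1. We have not used $\sigma>0$, and the condition $h_n/\sqrt{\varepsilon_n}\to0$ entered only through $h_n\to0$.

## 3. Scaled errors of derived quantities

We now turn to Theorem 1.2, starting with the path property needed in case (b).

### 3.1. The supremum

**Lemma 3.1.** *Suppose that $a$ has no zero. Almost surely, $t\mapsto X_t\vee X_{t-}$ has exactly one maximiser $S$ in $[0,T]$, and $\Delta Y_S=0$.*

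**Proof.** A maximiser exists by upper semicontinuity.

*1st step.* Fix $N\in\mathbb N$, let $r\downarrow0$, and let $t_0=t_0(r)\in[0,T-Nr]$ be deterministic. Two applications of (A.1) show that, for $j\le N$,
$$X_{t_0+jr}-X_{t_0}=a(X_{t_0})(Y_{t_0+jr}-Y_{t_0})+O(r)\quad\text{in }L^2 .$$
We have $r\psi(z/\sqrt r)\to-\sigma^2z^2/2$. Also, $a$ has constant sign and $\inf_t|a(X_t)|>0$ almost surely. Therefore
$$\Big(\frac{X_{t_0+jr}-X_{t_0}}{\sigma\sqrt r\,|a(X_{t_0})|}\Big)_{j\le N}\Rightarrow(\beta_j)_{j\le N},$$
where $\beta$ is a standard Gaussian random walk.

Fix $t\in(0,T]$, and take $t_0=0$ and $t_0=t-Nr$ in turn. By the portmanteau theorem, each of the events $\{\sup_{[0,t]}X=X_0\}$ and $\{\sup_{[0,t]}X=X_t\}$ has probability at most $\mathbb P(\beta_1,\dots,\beta_N\le0)$. Letting $N\to\infty$, we obtain, for every starting point,
$$\sup\nolimits_{[0,t]}X>X_0\vee X_t\quad\text{almost surely}.\tag{3.1}$$

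*2nd step.* By (3.1) and the strong Markov property, every stopping time $\tau$ satisfies $X_\tau<\sup X$ almost surely on $\{\tau<T\}$. This covers all jump times of $Y$.

The indicator of $\{X_{s-}=\sup_{[0,s)}X\}$ is predictable, and by (3.1) it vanishes almost surely for each $s>0$. By the compensation formula, it almost surely vanishes at all jump times. So no maximiser is a jump time, and by (3.1) none equals $T$.

If there were two maximisers, choose a rational $q$ between them. The stopping time $\tau_q=\inf\{t\ge q:X_t\ge\sup_{[0,q]}X\}$ would then satisfy $\tau_q<T$ and $X_{\tau_q}=\sup X$. Almost surely, this happens for no $q$. ∎

### 3.2. The level differences

**Lemma 3.2.** *In cases* (a) *and* (b),
$$\Delta_n:=\varepsilon_n^{-1/2}\big(F(X^{n+1})-F(X^n)\big)\Rightarrow\nabla f(AX)\cdot\dot A .$$

**Proof.** Put $\zeta=\nabla f(AX)$. By Lemma A.2, $\varepsilon_n^{-1/2}(AX^n-AX)$ is bounded in $L^2$. Differentiability of $f$ at $AX$ thus gives
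$$\Delta_n-\zeta\cdot\varepsilon_n^{-1/2}(AX^{n+1}-AX^n)\to0\quad\text{in probability}.$$
In case (a), the subtracted term is $\zeta\cdot AU^n$. The claim follows from Theorem 1.1, (W3) and the continuous mapping theorem.

In case (b), Lemma 3.1 gives $\sup_{|t-S|\ge r}X_t<\sup X$ for all $r>0$. Since $(X^n-X)^*\to0$ in probability, we can choose $r_n\downarrow0$ such that, with probability tending to one, the suprema of $X^n$ and $X^{n+1}$ are unchanged by restriction to $\{|t-S|\le r_n\}$. On that event, $\varepsilon_n^{-1/2}(AX^{n+1}-AX^n)$ lies between the infimum and the supremum of $U^n$ over this interval.

By (W3), $(\zeta,S,U^n)\Rightarrow(\zeta,S,U)$. The process $U$ is continuous at $S$, since it jumps only when $Y$ does. In a Skorokhod representation, both bounds therefore converge to $U_S$. ∎

## 4. Proof of the central limit theorem

### 4.1. Uniform $L^2$-integrability

**Proposition 4.1.** *The random variables $((U^n)^*)^2$ are uniformly integrable.*

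**Proof.** *1st step.* We show that $\Gamma^n=a(X^n_{\eta_n})H^n$ has uniformly integrable squares. With $V=\int(a(X^n_{\eta_n})-a(X_{\pi_n}))\,dY$, we have
$$\Gamma^n-a(X_{\pi_n})H^n=\varepsilon_n^{-1/2}(V_{\eta_{n+1}}-V_{\eta_n}).$$
This tends to zero in $\|\cdot\|$ by Lemmas A.1(a) and A.2. For each $s$, the factor $a(X_{\pi_n(s)})$ is independent of $H^n_s$ and is dominated by $C(1+X^*)\in L^2$. By Lemma 2.3, the squares of $a(X_{\pi_n})H^n$ are uniformly integrable, and the claim follows.

*2nd step.* Let $Y^{(k)}$ be $Y$ with its compensated jumps of modulus greater than $k$ removed. Define $\widetilde U$, recursively between the points of $\mathbb I_{n+1}$, by
$$\widetilde U=\int D^n\big(\widetilde U_{\eta_{n+1}}+\Gamma^n\mathbf 1_{\{|\Gamma^n|\le k\}}\big)\,dY^{(k)} .$$
The argument of Lemma A.1(b), with (A.2) in place of (A.1), gives $\sup_n\mathbb E(\widetilde U^*)^4<\infty$ for each $k$.

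Put $N=\int G^n\,d(Y-Y^{(k)})$. By (2.3) and Doob's inequality, $\mathbb E(N^*)^2\le C\int_{|x|>k}x^2\,\nu(dx)$. By (2.4),
$$U^n-\widetilde U-N=\int D^n\big((U^n-\widetilde U)_{\eta_{n+1}}+\Gamma^n\mathbf 1_{\{|\Gamma^n|>k\}}\big)\,dY^{(k)} .$$
The constant in (A.1) also serves for every $Y^{(k)}$. Lemma A.1(b), applied to the left-hand side, therefore gives
$$\mathbb E\big((U^n-\widetilde U)^*\big)^2\le C\,\|\Gamma^n\mathbf 1_{\{|\Gamma^n|>k\}}\|^2+C\int_{|x|>k}x^2\,\nu(dx),$$
with $C$ independent of $k$. This tends to zero as $k\to\infty$, uniformly in $n$. So the variables $(U^n)^*$ are uniformly approximated in $L^2$ by families bounded in $L^4$, which proves the claim. ∎

### 4.2. Proof of Theorem 1.2

Since $|\Delta_n|\le C(U^n)^*$, the variables $\Delta_n^2$ are uniformly integrable. By Lemma 3.2, $\operatorname{Var}\Delta_n\to\rho^2$. Put $\Delta_0=T^{-1/2}F(X^1)$.

The variable $\delta^{-1}(\widehat S_\delta(F)-\mathbb EF(X^\ell))$ is a sum of independent terms. For each $k\le\ell$, it contains $n_k$ copies of $w_k(\Delta_{k-1}-\mathbb E\Delta_{k-1})$, where $w_k=\sqrt{\varepsilon_{k-1}}/(\delta n_k)$.

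Because $\alpha\ge\frac12$, we have $\varepsilon_{k-1}\ge T\delta^2$, and so $n_k\ge\delta^{-2}\ell\varepsilon_{k-1}\ge T\ell\to\infty$. Hence, uniformly in $k\le\ell$,
$$n_kw_k^2=\frac{1+o(1)}{\ell}\qquad\text{and}\qquad w_k\to0 .$$
The total variance thus tends to the Cesàro limit $\rho^2$, and uniform integrability gives Lindeberg's condition. Finally,
$$\delta^{-1}\mathbb E[F(X^\ell)-F(X)]=\kappa\,\delta^{-1}\varepsilon_\ell^\alpha+o(1),$$
since $\delta^{-1}\varepsilon_\ell^\alpha\le T^\alpha$. ∎

## Appendix

### A.1. Weak convergence

We use three standard facts.

**(W1)** Let $\Xi^n$ be adapted càdlàg $\mathbb R^2$-valued processes with $\sup_n\mathbb E((\Xi^n)^*)^2<\infty$. Suppose that $\mathbb E|\Xi^n_{\tau'}-\Xi^n_\tau|^2\to0$ as $\delta\downarrow0$, uniformly in $n$ and in stopping times $\tau\le\tau'\le(\tau+\delta)\wedge T$. If the finite-dimensional distributions converge to those of a Lévy process $\Xi$ along a dense set containing $T$, then $\Xi^n\Rightarrow\Xi$ in $\mathbb D(\mathbb R^2)$.

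This is Aldous' criterion ([1]; [11], Theorem VI.4.5) combined with [6], Theorem 3.7.8(b). Both are applied to the processes stopped at $T$, where $\Xi$ almost surely does not jump.

**(W2)** In a separable metric space with metric $d$, suppose that $\zeta^{n,m}\Rightarrow\zeta^{\infty,m}$ as $n\to\infty$ for each $m$, and that $\zeta^{\infty,m}\Rightarrow\zeta$ as $m\to\infty$. If $\lim_m\limsup_n\mathbb P(d(\zeta^n,\zeta^{n,m})>c)=0$ for every $c>0$, then $\zeta^n\Rightarrow\zeta$ ([4], Theorem 3.2).

**(W3)** If $(Y,U^n)\Rightarrow(Y,U)$ and $\zeta$ is a $\sigma(Y)$-measurable random vector, then $(\zeta,U^n)\Rightarrow(\zeta,U)$. This follows from (W2) by approximating $\zeta$ in probability by continuous functions of $Y$.

### A.2. Estimates for Lévy-driven SDEs

All integrands below are predictable and locally bounded. For stopping times $\tau\le\tau'\le T$, the Doob and Cauchy–Schwarz inequalities give
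$$\mathbb E\sup_{\tau\le t\le\tau'}\Big|\int_\tau^tG_s\,dY_s\Big|^2\le C\,\mathbb E\int_\tau^{\tau'}G_s^2\,ds,\tag{A.1}$$
with $C=2b^2T+8(\sigma^2+\int x^2\,\nu(dx))$. The same holds for $L$, with its own constant.

In Section 4 only, we also use the following bound for a Lévy process $Y'$ with bounded jumps ([13], Theorem V.66):
$$\mathbb E\sup_{r\le t}\Big|\int_0^rG_s\,dY'_s\Big|^4\le C(Y',T)\int_0^t\mathbb EG_s^4\,ds.\tag{A.2}$$

**Lemma A.1.**

(a) *Let $V=V_0+\int G\,dY$, and let $\eta(s),\eta'(s)$ be random times in $[\pi_m(s),s]$. Then $\|V_\eta-V_{\eta'}\|^2\le C\varepsilon_m\|G\|^2$.*

(b) *Let $V=\int G\,dY+\int G'\,dL$, and suppose that $|G_s|+|G'_s|\le KV^*_{s-}+|R_s|$ for a predictable process $R$. Then, for every stopping time $\tau\le T$,*
$$\mathbb E(V^*_\tau)^2\le C\,\mathbb E\int_0^\tau R_s^2\,ds .$$

(c) *Let $(V^j,R^j)$ be a sequence of pairs as in* (b). *Suppose that $R^j\to0$ in measure and that $|R^j|\le\zeta_j|Q^j|$, where the random variables $\zeta_j$ are tight and the processes $(Q^j)^2$ are uniformly integrable. Then $(V^j)^*\to0$ in probability.*

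**Proof.** (a) Bound $|V_{\eta(s)}-V_{\eta'(s)}|$ by the oscillation of $V$ over the closed $\varepsilon_m$-window containing $\pi_m(s)$ and $s$. Apply (A.1) on each window and sum.

(b) Assume that the right-hand side is finite, and let $\tau_k=\tau\wedge\inf\{t:|V_t|>k\}$. By (A.1), the function $\phi(t)=\mathbb E(V^*_{t\wedge\tau_k})^2$ is bounded and satisfies
$$\phi(t)\le C\int_0^t\phi(s)\,ds+C\,\mathbb E\int_0^\tau R_s^2\,ds .$$
Apply Gronwall's lemma and let $k\to\infty$.

(c) By uniform integrability, $\|R^j\mathbf 1_{\{\zeta_j\le c\}}\|\to0$ for every $c$. Hence $\int_0^T(R^j_s)^2\,ds\to0$ in probability. Apply (b) with $\tau=T\wedge\inf\{t:\int_0^t(R^j_s)^2\,ds>\delta\}$ to get
$$\mathbb P((V^j)^*>c)\le\frac{C\delta}{c^2}+\mathbb P\Big(\int_0^T(R^j_s)^2\,ds>\delta\Big).$$
Let $j\to\infty$ and then $\delta\downarrow0$. ∎

**Lemma A.2.** *We have $\mathbb E(X^*)^2<\infty$ and*
$$\mathbb E\big((X^n-X)^*\big)^2+\|X^n_{\eta_n}-X\|^2\le C\varepsilon_n .$$
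*The same bound holds with $(\overline X^n,\pi_n)$ in place of $(X^n,\eta_n)$.*

**Proof.** Lemma A.1(b), with $V=X-x_0$ and $R=a(x_0)$, gives the first claim. So $\|a(X_-)\|<\infty$, and Lemma A.1(a) gives $\|X_{\eta_n}-X\|^2\le C\varepsilon_n$. Now apply Lemma A.1(b) with $V=X^n-X$ and $R=K(X_{\eta_n}-X_-)$, and use the triangle inequality. The argument for $\overline X^n$ is identical. ∎
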